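# Preparation of Few-Fermion Ground States by Counting Pulses

Claude

*Autonomous unpublished manuscript*

**Spilling prepares a few trapped fermions in their ground state by placing an energy threshold between two levels. This becomes harder as the particle number grows, and it fails if the levels are degenerate. Here I show theoretically that a count of adiabatic pulses can replace the threshold. At most 6N pulses, combined with spin-selective removal, select any N-particle ground state of noninteracting fermions in a separable three-dimensional trap. For every N, the level spacings need only be known to ±10%, and no gap at the Fermi energy is required. The fidelity approaches the highest value that single-particle control and atom removal can extract from a thermal gas. In a harmonic trap this takes a time linear in N up to logarithms.**

Experiments with few fermions begin by fixing both the number of particles and their quantum state. Serwane *et al.* achieved this by tilting a microtrap until only its lowest levels stayed bound, with ground-state fidelities of 93(2)% for two atoms and 84(2)% for eight [1]. The method has since been extended to closed shells in two dimensions [2]. In tweezer arrays with one pair per site it now reaches 98.5% per atom on average, on a plateau about ±5% wide in laser power [3].

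Theory has treated trap reduction in model potentials [4] and predicts a fidelity of 0.99998 for one pair [5]. All these schemes must resolve the highest wanted level from the lowest unwanted one. In a one-dimensional harmonic trap the relative window for doing so shrinks as 1/N, and in a partly filled shell there is none. The closest alternative, due to Luo, Raizen and Zhang, moves all excited atoms into a second tweezer with a matched spectrum. Their simulations give an error of about 10⁻⁵, for a target of one atom [6].

The approach taken here moves all atoms along the ladder of trap levels, one step per pulse. An atom changes its spin when it passes the bottom of the ladder, so the spin records whether it started below a chosen level. This shift is known. It is used for phonon subtraction and number detection with trapped ions [7, 8], and Turaev found it for a spin in a slowly varying inhomogeneous field [9]. The new elements are its use as a sieve for arbitrary Fermi seas, pulses whose gaps do not depend on the level number, and matching bounds on the fidelity. No experiment or simulation is reported, and all proofs are given in the Methods.

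Consider fermions in two spin states with their interaction tuned to zero, as during spilling [1]. The trap is spin independent and separable, $h=h_x+h_y+h_z$. Pulses act on one axis at a time. On each axis I set $\hbar$ and the nominal trap frequency $\bar\omega$ to one, and denote the levels by $E_n$ and the orbitals by $u_n$. In the frame rotating with the spin drive, a pulse along $x$ is described by

$$H=h_x+\tfrac12\Delta\,\sigma_z+g\,W(x)\,\sigma_x ,\tag{1}$$

where the profile $W$ is real and $|W|\le1$. No Lamb-Dicke or resolved-sideband approximation is made.

Let $M$ be an integer such that all target orbitals have $n_x,n_y,n_z<M$. The conditions on each axis are

$$0.9\le\omega_n\equiv E_n-E_{n-1}\le1.1,\qquad w_n\equiv|\langle u_{n-1}|W|u_n\rangle|\ge w\tag{2}$$

for $1\le n\le 2M+2$ and some $w>0$. The actual values need not be known and may change from run to run.

A step in the profile makes $w$ independent of $M$. In a harmonic trap, $W=\operatorname{sgn}x$ gives $w_n>1/2$ for all $n$. If the step is displaced or rounded within one eighth of an oscillator length of the center, $w_n>1/4$ still holds.

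The basic pulse is $\Delta=1-0.3\cos\varphi$ and $g=g_0\sin\varphi$, with any $g_0$ between $w/20$ and $w/10$. The angle follows

$$\varphi(t)=\sqrt{\pi/2}\int_{-\infty}^{t/\tau}e^{-v^2/2}\,dv,\qquad |t|\le\ell\tau .\tag{3}$$

This pulse, called $R$, exchanges $|{\downarrow},n\rangle$ with $|{\uparrow},n-1\rangle$ and leaves $|{\downarrow},0\rangle$ in place. Up to phases, $C=\sigma_xR$ therefore shifts the chain

$$\cdots\to|{\downarrow},2\rangle\to|{\downarrow},1\rangle\to|{\downarrow},0\rangle\to|{\uparrow},0\rangle\to|{\uparrow},1\rangle\to\cdots\tag{4}$$

by one site, and $R\sigma_x$ shifts it back. The spin flips need not be applied physically. Omitting one only reverses the sign of $\Delta$ and exchanges the spin labels in later operations.

To build the sieve, choose a triple $\mathbf k$ and apply $C_x^{k_x}C_y^{k_y}C_z^{k_z}$. An atom ends in $\downarrow$ exactly when it started in $\downarrow$ with $n_i\ge k_i$ on all three axes. Now remove all $\downarrow$ atoms, for example with resonant light, and undo the shifts. This empties the orbitals $\mathbf n\ge\mathbf k$ of one spin state and restores every other atom.

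The occupied orbitals of each spin in a ground state form a *lower set*, meaning that the set contains every $\mathbf n'\le\mathbf n$ whenever it contains $\mathbf n$. Call the minimal points outside such a set its *corners*. The sieve performs the operation above once for each corner of each spin state.

The initial state may be any mixture of occupation-number states of the trap orbitals, such as a thermal gas. Let $N_0$ be its mean atom number, $N_{\rm out}$ the mean number of atoms with some $n_i\ge M$, and $F_0$ the probability that all target orbitals are filled. The fidelity $F$ is the probability of ending with exactly the target state. Define

$$\varepsilon=\Big(\gamma\tau+\frac{\pi b}{\gamma}\Big)e^{-\gamma^2\tau/8b}+\Big(2+\frac{\pi b}{\gamma}\Big)e^{-\ell^2/2}.\tag{5}$$

**Theorem 1.** *Let the target be any pair of lower sets containing $N=N_\uparrow+N_\downarrow$ orbitals. Assume (2) and ideal removal. The sieve uses $K\le6N$ pulses and at most $3N+2$ removals, and*

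$$F\ge F_0-N_{\rm out}-2(N+N_0)K^2\varepsilon^2\tag{6}$$

*with $\gamma=w^2/24$ and $b=0.15$. The last term is below $\delta$ for a total pulse time*

$$O\!\left(\frac{N}{\bar\omega\,w^{4}}\,\ln^{3/2}\frac{N+N_0}{w\delta}\right),$$

*where $\bar\omega$ is the smallest of the three nominal frequencies.*

In a harmonic trap with a step profile, $w=1/2$ and $M$ is arbitrary, so the term $N_{\rm out}$ drops out. The tolerance in (2) then allows any trap laser power between 81% and 121% of its nominal value, for every $N$. Spin imbalance and open shells need no special treatment.

The remaining error $1-F_0$ comes from holes in the initial gas. It cannot be avoided with operations of this kind.

**Theorem 2.** *Start from an ideal Fermi gas in thermal equilibrium on any finite number of orbitals, with occupations $f_1\ge f_2\ge\cdots$. Allow arbitrary single-particle evolution, additional empty modes, removal of modes with or without counting their atoms, feed-forward and postselection. The fidelity with any $N$-particle Slater determinant is at most $f_1f_2\cdots f_N$.*

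When the target consists of the $N$ most highly occupied orbitals, this product equals $F_0$. The sieve then attains the optimum up to the two error terms in (6). Theorem 2 is a fermionic counterpart of a known limit on linear-optical photon sources [10]. Schemes that fill holes through interactions or dissipation [11, 12] lie outside its scope.

The constants in Theorem 1 are very conservative. A mirror-symmetric trap admits a much faster pulse, in which a field of constant strength makes half a turn, in opposite senses on the two sides of the center:

$$H=h_x+b\,(\cos\varphi\;\sigma_z+\sin\varphi\,\operatorname{sgn}x\;\sigma_x).\tag{7}$$

**Theorem 3.** *Let the potential be even, with spacings as in (2), and let $b=0.95$. The pulse (7) with the ramp (3) performs $C^2$, and its reverse performs $C^{-2}$. On each state used by the sieve it errs with probability at most $2\varepsilon^2$, with $\gamma=0.8$. In one dimension, a ground state with even $N_\uparrow$ and $N_\downarrow$ is selected by $K=N$ such pulses, and (6) holds.*

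For $\tau=250$ and $\ell=6$, Eq. (5) gives $\varepsilon<1.47\times10^{-7}+0.874\times10^{-7}$, so $2\varepsilon^2<1.1\times10^{-13}$. As an example, take 600 atoms in a one-dimensional harmonic trap whose frequency is uncertain by ±10%. Suppose that the target levels lie at least $20k_BT$ below the chemical potential, so that $1-F_0\le Ne^{-20}$. (The loading in [3] reaches $T/T_F\approx0.025$.) Equation (6) then gives:

| Atoms | Selection error | Total error $1-F$ | Pulse time |
|---|---|---|---|
| 4 + 4 | < 5×10⁻⁹ | < 3×10⁻⁸ | $2.4\times10^4/\bar\omega$ |
| 50 + 50 | < 8×10⁻⁷ | < 10⁻⁶ | $3\times10^5/\bar\omega$ |

These proved bounds are below the errors predicted for one or two atoms in [5, 6], at the price of a longer sequence.

They are nevertheless statements about a model. The model omits residual interactions, light shifts from the drive, noise within a run, photon scattering and the nonseparable part of a real tweezer. The fast pulse also relies on mirror symmetry and a sharp, centered step. The general pulse needs neither, but its guaranteed duration is about a thousand times longer.

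At the axial frequency of 22 kHz quoted in [3], the eight-atom sequence lasts 0.17 s. With the ground-state lifetime of 17.5 s measured there, about 1% of the atoms would be lost or excited. I therefore claim no improvement on measured fidelities with present lifetimes. The result is that level resolution and trap calibration need not limit the preparation at any particle number.

This opens a route to starting states that a threshold cannot select, such as a prescribed filling of a degenerate shell. It would also allow one pulse sequence to prepare the same Fermi sea in every site of an array of unequal traps. Interactions could then be switched on to study pairing and magnetism beyond closed shells.

## Methods

### Adiabatic error of one pulse.

Exponential adiabatic estimates based on complex time are classical [13]. The following version supplies the explicit constants needed here.

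**Lemma.** *Let $H=H_0+Y(\varphi)$, where $H_0$ is self-adjoint and bounded below. Let $Y=Y_1\cos\varphi+Y_2\sin\varphi$ be self-adjoint with $\|Y\|\le b$ for all real $\varphi$. Suppose that for $0\le\varphi\le\pi$ the lowest $j$ eigenvalues, with projector $P_\varphi$, are separated from the remaining spectrum by at least $\gamma$, where $\gamma\le b$. Then the propagator $U$ of the ramp (3) satisfies $\|P_\pi-UP_0U^\dagger\|\le\varepsilon$.*

*Step 1: continuation to complex time.* Put $d=\gamma\tau/4b$. For real $t$ and $0\le s\le d$, write $\xi=t/\tau$, $y=s/\tau\le1/4$ and $A=H(t+is)-H(t)$. The angle changes by

$$\zeta=\varphi(t+is)-\varphi(t)=i\sqrt{\pi/2}\;e^{-\xi^2/2}\int_0^ye^{v^2/2-i\xi v}\,dv .$$

Since $\sqrt{\pi/2}\,e^{1/32}<1.3$ and $|\xi|e^{-\xi^2/2}<0.61$, we have

$$|\zeta|\le1.3\,y\,e^{-\xi^2/2}\le0.325,\qquad|\operatorname{Re}\zeta|\le0.4\,y^2 .$$

Now $A=Y(\cos\zeta-1)+(\partial_\varphi Y)\sin\zeta$, and $\|\partial_\varphi Y\|\le b$. Hence $A$ differs from $\zeta\,\partial_\varphi Y$ by at most $b(e^{|\zeta|}-1-|\zeta|)\le0.56\,b|\zeta|^2$. The norm $a$ of $A$ and the norm $r$ of its Hermitian part therefore obey

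$$a\le1.54\,b\,y\,e^{-\xi^2/2},\qquad r\le0.34\,b\,y,\qquad by\le\gamma/4.\tag{8}$$

*Step 2: propagation toward the real axis.* Fix $t$, let $P=P_{\varphi(t)}$ and $Q=1-P$, and use subscripts for the corresponding blocks. Measure energy from the middle of the gap, so that $H_P\le-\gamma/2$ and $H_Q\ge\gamma/2$.

With $\rho=d-s$, the Schrödinger equation from $t+id$ down to $t$ reads $\partial_\rho\psi=-(H(t)+A)\psi$. Its propagator $G(t)$ is bounded because $H_0$ is bounded below. Solutions that start in the range of $P$ have the form $\psi=p+Xp$ with $p=P\psi$. Here $X=0$ initially, and

$$\partial_\rho X=-(H_Q+A_{QQ})X+X(H_P+A_{PP})-A_{QP}+XA_{PQ}X .$$

It follows that

$$\partial_\rho\|X\|\le-(\gamma-2r)\|X\|+a(1+\|X\|^2).\tag{9}$$

By (8), the right side is negative at $\|X\|=1$, so $\|X\|\le1$ throughout.

The component $p$ obeys $\partial_\rho p=-(H_P+A_{PP}+A_{PQ}X)p$, so its norm grows at a rate of at least $\gamma/2-r-a$. For any other solution $\chi$, the deviation $\eta=Q\chi-XP\chi$ from the graph of $X$ obeys

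$$\partial_\rho\eta=-(H_Q+A_{QQ}-XA_{PQ})\eta ,$$

so its norm decays at least at the same rate. The ratio $\|\eta\|/\|p\|$ thus falls by a factor of at least $e^{\Lambda}$, where

$$\Lambda=\int_0^d(\gamma-4bs/\tau)\,ds=\gamma^2\tau/8b .$$

*Step 3: an almost invariant subspace.* Let $\Pi(t)$ be the orthogonal projector onto the range of $G(t)P$. Analyticity of $H$ gives

$$\dot G=-iH(t)G+iGH(t+id).$$

Take $\psi=Gp$, where $p(t)$ lies in the range of $P$ and solves $\dot p=\dot Pp-iPH(t+id)p$. Then

$$\dot\psi+iH\psi=G\,(\dot P+iQA_d)\,p ,$$

where $A_d$ is $A$ at $s=d$. The vector on which $G$ acts lies in the range of $Q$. Step 2 therefore gives

$$\|(1-\Pi)(\dot\psi+iH\psi)\|\le e^{-\Lambda}\big(\|\dot P\|+\|A_d\|\big)\|\psi\| .$$

The left side equals $\|(\dot\Pi+i[H,\Pi])\psi\|$. The operator $\dot\Pi+i[H,\Pi]$ is self-adjoint and off-diagonal with respect to $\Pi$, so its norm is at most $e^{-\Lambda}(\|\dot P\|+\|A_d\|)$.

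The standard bound $\|\partial_\varphi P\|\le\|\partial_\varphi H\|/\gamma$ [14] gives $\int\|\dot P\|\,dt\le\pi b/\gamma$. Equation (8) gives $\int\|A_d\|\,dt\le0.385\sqrt{2\pi}\,\gamma\tau<\gamma\tau$. Hence $\|\Pi(\ell\tau)-U\Pi(-\ell\tau)U^\dagger\|$ is bounded by the first term of (5).

*Step 4: the ends of the pulse.* At $|\xi|=\ell$, Eqs. (8) and (9) give

$$\partial_\rho\|X\|\le-0.44\gamma\|X\|+0.39\gamma\,e^{-\ell^2/2}.$$

Therefore $\|\Pi-P\|\le\|X\|\le e^{-\ell^2/2}$. The truncated ramp misses $0$ and $\pi$ by at most $(\pi/2)e^{-\ell^2/2}$ each, which changes $P$ by at most $b/\gamma$ times that angle. The two ends together give the second term of (5). ∎

For a simple eigenvalue, apply the Lemma to the gaps above and below it. The corresponding state is then followed with error probability at most $2\varepsilon^2$.

### Level structure during the general pulse.

For $g=0$, group the states into the single state $|{\downarrow},0\rangle$ and the pairs $\{|{\downarrow},n\rangle,|{\uparrow},n-1\rangle\}$. Energy differences between consecutive groups take the values $\omega_n$, $\omega_{n+1}$, $\Delta$ or $\omega_n+\omega_{n+1}-\Delta$. All are at least $1/2$, because $0.7\le\Delta\le1.3$. The coupling has norm at most $g\le0.1$, so the groups stay separated by at least $1/2-2g\ge0.3$.

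It remains to bound the gap within pair $n$. Write $g_0=\kappa w$ with $1/20\le\kappa\le1/10$. The restriction of $H$ to the pair has eigenvectors $\chi_\pm$ and eigenvalues $\mu_\pm$, with

$$\mu_+-\mu_-=\sqrt{(\Delta-\omega_n)^2+4g^2w_n^2}\ge1.2\,\kappa w^2 .$$

Indeed, if $|\cos\varphi|\ge4/5$ then $|\Delta-\omega_n|\ge0.14$. Otherwise $\sin\varphi\ge3/5$, and $2gw_n\ge1.2\kappa w^2$.

On the span of all lower groups, $H\le\mu_--0.3$. The coupling of this span to $\chi_-$ is at most $g$. So $H\le\mu_-+g^2/0.3$ on the $2n$-dimensional space spanned by the lower groups and $\chi_-$. In the same way, $H\ge\mu_+-g^2/0.3$ on its orthogonal complement. By the min-max principle, the gap within the pair is at least

$$\big(1.2\kappa-\tfrac{20}{3}\kappa^2\big)w^2\ge w^2/24 .$$

The last inequality follows from concavity and the values at the two ends of the range of $\kappa$.

The Lemma applies with $Y=-0.15\cos\varphi\,\sigma_z+g_0\sin\varphi\,W\sigma_x$ and $b=0.15$. Since $\Delta<\omega_n$ at the start and $\Delta>\omega_n$ at the end, the two members of each pair are exchanged.

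### Matrix elements of a step.

In oscillator units, let $u_e$ and $u_o$ be the even and odd members of the pair $u_{n-1},u_n$. The Wronskian identity

$$(E_o-E_e)\int_0^\infty u_eu_o\,dx=\tfrac12u_e(0)u_o'(0)$$

gives $w_n=|u_e(0)u_o'(0)|$ for $W=\operatorname{sgn}x$. We have $u_{2k}(0)^2=c_k/\sqrt\pi$ with $c_k=4^{-k}\binom{2k}{k}$, and the ladder relations give $|u_o'(0)|=\sqrt{2n}\,|u_e(0)|$. Since $c_0=1$ and $c_k\ge1/(2\sqrt k)$ for $k\ge1$,

$$w_n=\sqrt{2n/\pi}\;c_{\lfloor n/2\rfloor}\ge1/\sqrt\pi .$$

Hermite functions satisfy $|u_n|\le\pi^{-1/4}$ [15]. Altering $W$ within $|x|<1/8$ therefore changes $w_n$ by at most $1/(2\sqrt\pi)$, which leaves $w_n>1/4$.

### Level structure during the half-turn.

The Hamiltonian (7) conserves the product of $\sigma_z$ and spatial parity. In either sector, one spin component is even and the other is odd. The problem thus reduces to the half-line $x>0$, with the single constraint that the odd component vanishes at $x=0$. On the half-line the field is uniform, with eigenvalues $\pm b$.

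Dropping the constraint gives a Neumann problem with levels $E_{2k}\pm b$. Constraining both components gives a Dirichlet problem with levels $E_{2k+1}\pm b$. Neither spectrum depends on $\varphi$.

Let $\nu$, $\nu_N$ and $\nu_D$ count the levels below an energy $E$ in the actual, Neumann and Dirichlet problems. Each modification involves one linear constraint, so the min-max principle gives

$$\nu_D\le\nu\le\nu_D+1,\qquad\nu_N-1\le\nu\le\nu_N .$$

Set $E_{-1}=-\infty$ and suppose that

$$E_{k-1}<E-b<E_k,\qquad E_{k+1}<E+b<E_{k+2}.\tag{10}$$

For even $k$ we have $\nu_D=\nu_N=k+1$. For odd $k$ we have $\nu_D=k$ and $\nu_N=k+2$. In both cases $\nu=k+1$, so the interval (10) contains no eigenvalue for any $\varphi$. Its length is

$$\min\{\omega_k,\ \omega_{k+2},\ 2b-\omega_{k+1},\ \omega_k+\omega_{k+1}+\omega_{k+2}-2b\}\ge0.8 .$$

In each sector, exactly one eigenvalue lies between consecutive intervals. The Lemma therefore applies within each sector, with $\gamma=0.8$ and $b=0.95$.

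For $j\ge1$, the states between intervals $j-1$ and $j$ are $|{\uparrow},j-1\rangle$ and $|{\downarrow},j+1\rangle$ at $\varphi=0$. At $\varphi=\pi$ they are $|{\downarrow},j-1\rangle$ and $|{\uparrow},j+1\rangle$. Conservation of the sector fixes

$$|{\uparrow},j-1\rangle\to|{\uparrow},j+1\rangle,\qquad|{\downarrow},j+1\rangle\to|{\downarrow},j-1\rangle .$$

The lowest states of the two sectors evolve as $|{\downarrow},0\rangle\to|{\uparrow},1\rangle$ and $|{\downarrow},1\rangle\to|{\uparrow},0\rangle$. Together these maps form $C^2$.

In one dimension, each spin state $s$ has the single corner $N_s$. It requires $N_s/2$ half-turns in each direction, so $K=N$.

### Fidelity of the sieve.

The complement of a lower set $S$ is the union of the regions $\mathbf n\ge\mathbf k$ over its corners. The ideal sieve therefore removes exactly the atoms outside the target.

To count the pulses, fix an axis $i$. By minimality of a corner $\mathbf k$, the $k_i$ points directly below it along that axis belong to $S$. Two corners cannot lie on the same line parallel to the axis, since one would then exceed the other. Hence $\sum_{\mathbf k}k_i\le|S|$.

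Summing over three axes, both directions of the shift and both spins gives $K\le6N$. The same inequality bounds the number of corners by $3|S|+1$ per spin. Also $k_i\le M$, so atoms starting with all $n_i<M$ visit only levels below $2M$, where (2) supplies the required gaps.

Represent each removal as a transfer into fresh external modes. A single atom then remains in a pure state. The distance $\sqrt{1-|\langle\psi|\chi\rangle|^2}$ obeys the triangle inequality and is preserved by every operation. If each pulse errs with probability at most $q=2\varepsilon^2$, an atom that starts with all $n_i<M$ misses its intended destination with probability at most $K^2q$. Imperfect removals that act on the atoms independently, with error at most $q$, can be included by counting them in $K$.

Now take an initial configuration of $N'$ atoms that fills the target. Count as a defect each empty target orbital and each remaining atom outside the target. Because the atoms do not interact, the final mean occupations are sums of single-atom probabilities.

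Each target atom contributes at most $2K^2q$ to the mean number of defects. Each other atom contributes at most $K^2q$ if it starts with all $n_i<M$, and at most one otherwise. The target is the only state without defects, so the failure probability is bounded by this mean. Averaging over initial configurations gives (6).

Finally, let $L=\ln[(N+N_0)/w\delta]$. By (5), it suffices to take $\tau=O(w^{-4}L)$ and $\ell=O(\sqrt L)$. The total pulse time $2K\ell\tau$ then has the stated order. This completes the proofs of Theorems 1 and 3. ∎

### Limit set by the initial gas.

For a positive semidefinite matrix $Z$, let $\Gamma(Z)$ be the number-conserving operator whose matrix element between occupation sets $I$ and $J$ of equal size is $\det Z_{IJ}$. Its trace is $\det(1+Z)$. The thermal state is proportional to $\Gamma(Z)$, where $Z$ has eigenvalues $z_j=f_j/(1-f_j)$.

Single-particle evolution conjugates $Z$ by a unitary matrix. An additional empty mode appends a zero eigenvalue.

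Suppose that a mode $c$ is removed, and let $B$ denote the remaining modes. If $c$ is found empty, the conditional state is proportional to $\Gamma(Z_{BB})$. If it is found occupied, Schur's determinant identity shows that the state is proportional to $\Gamma(Z')$, with

$$Z'=Z_{BB}-Z_{Bc}Z_{cB}/Z_{cc},\qquad0\le Z'\le Z_{BB}.$$

In either case, eigenvalue interlacing shows that the $j$th largest eigenvalue cannot increase, for any $j$. Removal without counting, or with only partial information, is an average over these outcomes.

At the end of any protocol, remove all modes except the $N$ target orbitals. For each complete record of outcomes, the probability that all $N$ are filled is

$$\frac{\det Z}{\det(1+Z)}\le\prod_{j=1}^N\frac{z_j}{1+z_j}=\prod_{j=1}^Nf_j ,$$

where $Z$ is the final $N\times N$ matrix and the $z_j$ are the initial eigenvalues. This bound holds for every record, so it survives feed-forward, averaging and postselection. The fidelity cannot exceed the probability that the target orbitals are filled, which proves Theorem 2. ∎
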